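\documentclass[10pt,conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Set}{\mathrm{Set}}
\newcommand{\HN}{\mathcal{HN}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\sem}[2]{\llbracket #2\rrbracket_{#1}}
\newcommand{\ser}[1]{\lfloor #1\rfloor}
\newcommand{\fv}[1]{\mathsf{fv}(#1)}

\begin{document}

\title{Head-Normalization for Intersection Type Distributors, via Series and Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Olimpieri interpreted pure $\lambda$-terms as distributors, parametrically in a resource monad, and proved that the denotation of a term is non-empty exactly when the term is head-normalizable. We give a short, self-contained proof of this theorem for the linear, affine, relevant and cartesian monads at once. We enclose the support of the denotation between two bounds that do not depend on the monad. The lower bound is a power series with Boolean coefficients. The upper bound comes from testing terms against lists of arguments. The proof needs no coend isomorphism, no typing derivation, no saturation lemma and no theorem of rewriting theory.
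\end{abstract}

\section{Introduction}

\subsubsection{Types and Termination}
Intersection types let a program use one input at several types. This makes them expressive enough to characterize termination: in suitable systems, a $\lambda$-term is typable if and only if it has a head-normal form \cite{cdv,krivine}. The result holds for idempotent intersections, where a hypothesis can be reused, and for non-idempotent ones, where every use is counted \cite{gardner,carvalho}.

\subsubsection{Types and Distributors}
Extending the theory of generalized species \cite{fghw}, Olimpieri \cite{ol} placed these disciplines in one bicategorical framework. A \emph{resource monad} $S$ says whether hypotheses may be copied or erased. Types form a category, and a term $M$ denotes a distributor, which assigns a set $\sem{\vec x}{M}(\Delta,a)$ to each context $\Delta$ and type $a$. The development culminates in the head-normalization theorem \cite[Section IV]{ol}: $\sem{\vec x}{M}$ is non-empty if and only if the head reduction of $M$ ends, if and only if $M$ is head-normalizable.

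\subsubsection{Our Contribution}
We reprove this theorem for every $S$ and every category of atoms that it covers (Theorem \ref{main}). The argument has three steps.
\begin{enumerate}
\item[(i)] Keep only the \emph{support} of the denotation, that is, the pairs $(\Delta,a)$ where it is non-empty. Coends become existential quantifiers.
\item[(ii)] Bound the support from below by power series $\ser{M}_a$. Substitution acts on series as a homomorphism, so they are $\beta$-invariant. Head-normal forms have a non-zero series.
\item[(iii)] Bound the support from above by sets $R(a)$ of terms that terminate on certain lists of arguments. The empty list is always among them, so these terms terminate.
\end{enumerate}
Writing $\vec x^{\,\Delta}$ for the monomial of a context $\Delta$, we obtain
\[
\vec x^{\,\Delta}\in\ser{M}_a\ \Longrightarrow\ \sem{\vec x}{M}(\Delta,a)\neq\emptyset\ \Longrightarrow\ M\in R(a).
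\]
Neither end mentions $S$. The denotation itself is never followed along a reduction, and this is the main saving.

\subsubsection{Discussion of Related Work}
\begin{itemize}
\item[(i)] The proof in \cite{ol} rests on two natural isomorphisms. One presents $\sem{\vec x}{M}$ by typing derivations, with two actions and a congruence. The other expresses $\beta$-invariance and comes from a substitution lemma for coends. A reducibility argument is then added. The two isomorphisms are of independent interest, and we neither use nor reprove them.

\item[(ii)] For linear resources, termination also follows from the decreasing size of derivations \cite{carvalho,ol,kmo}. This fails once reduction can copy a subderivation, as it can for the relevant and cartesian monads. Mazza, Pellissier and Vial \cite{mpv} treat the four disciplines uniformly, but without subtyping. David \cite{david} gives an arithmetical proof for the classical idempotent system.

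\item[(iii)] The shortest route we can assemble from the literature is to forget proof relevance, as Kerinec, Manzonetto and Olimpieri \cite{kmo} do in the linear case, and then combine subject expansion with Tait's reducibility \cite{tait,krivine,carvalho}. Cerda and Dal Lago \cite{cerda} recently used this pair of arguments for graded systems. Our proof shortens both halves. Subject expansion needs a backward substitution lemma that splits and regroups derivations and their contexts; here distributivity does that work. Reducibility, as usually presented, needs inductions showing that each type is saturated, contains the terms $x\vec Q$, and contains only terminating terms. The last of these requires deducing termination of $M$ from that of $Mx$. None of these steps occurs here. The short argument of \cite{sensible} uses sets closed under $\beta$-conversion, and quotes the equivalence between solvability and termination of head reduction. We obtain that equivalence as a consequence.

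\item[(iv)] Our tools are not new. Terms as power series go back to Girard \cite{girard}; see also \cite{lmmp,dfp}. Our series are the system of Gardner and de Carvalho \cite{gardner,carvalho} in algebraic notation. Step (iii) is a form of reducibility by orthogonality, after Parigot \cite{parigot} and Krivine \cite{krivine2}. It was used with intersection types in \cite{bbl}, and an empty test plays the same role in \cite{parigot,ls}. Linear and idempotent typings were compared by Ehrhard \cite{ehrhard}. What we contribute is the reduction of the theorem to these two bounds, and the resulting proof.
\end{itemize}

\subsubsection{Outline}
Section \ref{back} recalls the categorical notions. Section \ref{models} defines the denotation and proves the lower bound. Section \ref{head} proves the upper bound and the theorem. Section \ref{examples} gives two examples.

\subsubsection{Notations}
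We write $[k]=\{1,\dots,k\}$. Lists are written $\vec a=\seq{a_1,\dots,a_k}$ and concatenation is $\oplus$. The set $\Lambda$ of $\lambda$-terms is taken up to renaming of bound variables, and $M\{N/x\}$ is capture-avoiding substitution. We write $M\vec Q$ for $MQ_1\cdots Q_k$, which is $M$ when $k=0$.

\section{Categorical Background}\label{back}

\subsection{Resource Monads}
For a category $C$, the objects of $SC$ are the finite lists of objects of $C$. A morphism $\seq{a_1,\dots,a_k}\to\seq{b_1,\dots,b_m}$ consists of a function $\alpha:[m]\to[k]$ and morphisms $a_{\alpha(i)}\to b_i$ for $i\in[m]$. The function $\alpha$ is bijective for the \emph{linear} monad, injective for the \emph{affine} (semicartesian) one, surjective for the \emph{relevant} one, and arbitrary for the \emph{cartesian} one. These are the four symmetric resource monads, for which \cite{ol} interprets $\lambda$-terms. We fix any one of them. In all four cases there is a morphism from a list to each of its permutations.

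\subsection{Distributors and Coends}
A distributor from $C$ to $B$ is a functor $B^o\times C\to\Set$. We call it \emph{non-empty} if one of its values is non-empty. For small $C$, the coend $\int^{c}F(c,c)$ of a functor $F:C^o\times C\to\Set$ is a quotient of the disjoint union of the sets $F(c,c)$. So it is non-empty if and only if some $F(c,c)$ is. We need nothing else about coends.

\section{Models for Pure $\lambda$-calculus}\label{models}

\subsection{The Denotation and its Support}
We recall the definitions of \cite{ol}. Fix a small category $A$ with at least one object.\footnote{This hypothesis is implicit in \cite{ol}. If $A$ is empty there are no types, and every denotation is empty.} The objects of the category $D$ of \emph{types} are given by
\[
a,b,c ::= o\mid\seq{a_1,\dots,a_k}\Rightarrow b\qquad(o\in A,\ k\geq0).
\]
Its morphisms are built inductively. Between atoms they are those of $A$. A morphism $(\vec a\Rightarrow b)\to(\vec c\Rightarrow b')$ is a pair of morphisms $\vec c\to\vec a$ in $SD$ and $b\to b'$ in $D$. There are no others.

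Let $\vec x=\seq{x_1,\dots,x_n}$ be a list of distinct variables containing $\fv M$. A \emph{context} is an object $\Delta=\seq{\Delta(1),\dots,\Delta(n)}$ of $(SD)^n$. The tensor $\otimes$ of contexts is componentwise concatenation. Let $E_{j,a}$ be the context with $\seq a$ in position $j$ and $\seq{}$ elsewhere. The \emph{denotation} $\sem{\vec x}{M}:((SD)^n)^o\times D\to\Set$ has the following values, where $y\notin\vec x$:
\begin{align*}
\sem{\vec x}{x_j}(\Delta,a)&=(SD)^n(\Delta,E_{j,a}),\\
\sem{\vec x}{\lambda y.P}(\Delta,o)&=\emptyset,\\
\sem{\vec x}{\lambda y.P}(\Delta,\vec c\Rightarrow b)&=\sem{\vec x\oplus\seq y}{P}(\Delta\oplus\seq{\vec c},b),
\end{align*}
\begin{multline*}
\sem{\vec x}{PQ}(\Delta,a)=\int^{\vec c=\seq{c_1,\dots,c_k}}\!\!\int^{\Gamma_0,\dots,\Gamma_k}\sem{\vec x}{P}(\Gamma_0,\vec c\Rightarrow a)\\
\times\prod_{i=1}^k\sem{\vec x}{Q}(\Gamma_i,c_i)\times(SD)^n\Big(\Delta,\bigotimes_{i=0}^k\Gamma_i\Big).
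\end{multline*}

We abbreviate $\sem{\vec x}{M}(\Delta,a)\neq\emptyset$ to $\Delta\vdash M:a$, leaving $\vec x$ implicit. By the remark on coends, the definition gives:
\begin{itemize}
\item[(V)] $\Delta\vdash x_j:a$ iff there is a morphism $\Delta\to E_{j,a}$.
\item[(L)] $\Delta\vdash\lambda y.P:a$ iff $a$ has the form $\vec c\Rightarrow b$ and $\Delta\oplus\seq{\vec c}\vdash P:b$.
\item[(A)] $\Delta\vdash PQ:a$ iff there are $\vec c=\seq{c_1,\dots,c_k}$ and a morphism $\Delta\to\Gamma_0\otimes\dots\otimes\Gamma_k$ such that $\Gamma_0\vdash P:\vec c\Rightarrow a$ and $\Gamma_i\vdash Q:c_i$ for all $i\in[k]$.
\end{itemize}
These clauses are also the rules of the system $E^S_A$ of \cite{ol}, so $\vdash$ is typability in that system.

\subsection{Terms as Series}
Take an indeterminate $x^a$ for each variable $x$ and type $a$. A \emph{monomial} is a finite commutative product of indeterminates, with repetitions allowed. We put $x^{\vec a}=x^{a_1}\cdots x^{a_k}$.

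A \emph{series} is a set of monomials, read as a sum with Boolean coefficients. Thus sum is union, $0$ is the empty set, and $st=\{mm'\mid m\in s,\ m'\in t\}$. Products distribute over arbitrary sums. A monomial or series is \emph{$x$-free} if no $x^a$ occurs in it. The \emph{coefficient} of $x^{\vec a}$ in $s$ is the series
\[
[x^{\vec a}]s=\{m\mid m\text{ is $x$-free and }m\,x^{\vec a}\in s\}.
\]
Every monomial is an $x$-free monomial times some $x^{\vec a}$. Since sums are idempotent, it follows that
\begin{equation}\label{expand}
s=\sum_{\vec a}\big([x^{\vec a}]s\big)\,x^{\vec a}.
\end{equation}

\begin{definition}
The series $\ser M_a$ are defined by induction on $M$:
\begin{gather*}
\ser x_a=x^a,\qquad
\ser{PQ}_a=\sum_{\vec c}\ser P_{\vec c\Rightarrow a}\prod_i\ser Q_{c_i},\\
\ser{\lambda y.P}_o=0,\qquad
\ser{\lambda y.P}_{\vec c\Rightarrow b}=[y^{\vec c}]\ser P_b.
\end{gather*}
\end{definition}

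The names of bound variables play no role, and $\ser M_a$ is $x$-free whenever $x\notin\fv M$. So every monomial of $\ser M_a$ has the form
\[
\vec x^{\,\Delta}=x_1^{\Delta(1)}\cdots x_n^{\Delta(n)}
\]
for some context $\Delta$.

\begin{lemma}[Lower bound]\label{lower}
If $\vec x^{\,\Delta}\in\ser M_a$, then $\Delta\vdash M:a$.
\end{lemma}
\begin{proof}
By induction on $M$. If $M=x_j$, then $\Delta=E_{j,a}$ and (V) holds with the identity.

If $M=\lambda y.P$, then $a=\vec c\Rightarrow b$ and $\vec x^{\,\Delta}y^{\vec c}\in\ser P_b$. Apply the induction hypothesis and (L).

If $M=PQ$, then $\vec x^{\,\Delta}=\vec x^{\,\Gamma_0}\cdots\vec x^{\,\Gamma_k}$ with $\vec x^{\,\Gamma_0}\in\ser P_{\vec c\Rightarrow a}$ and $\vec x^{\,\Gamma_i}\in\ser Q_{c_i}$ for $i\in[k]$. Each component of $\Gamma_0\otimes\dots\otimes\Gamma_k$ is then a permutation of the corresponding component of $\Delta$. This gives the morphism required by (A), and the induction hypothesis gives the other premises.
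\end{proof}

\subsection{Series under Reduction}

\begin{lemma}\label{beta}
If $M=_\beta M'$, then $\ser M_a=\ser{M'}_a$ for all $a$.
\end{lemma}
\begin{proof}
Fix $x$ and $N$. Let $\varphi$ be the map on series that replaces each $x^a$ by $\ser N_a$ and leaves the other indeterminates alone. By distributivity, $\varphi$ preserves arbitrary sums and finite products. It fixes $x$-free series. We claim that
\begin{equation}\label{subst}
\ser{M\{N/x\}}_a=\varphi(\ser M_a),
\end{equation}
by induction on $M$. For a variable this is the definition of $\varphi$. For an application it holds because $\varphi$ preserves sums and products.

For $\lambda y.P$, with $y\neq x$ and $y\notin\fv N$, it suffices to check that $[y^{\vec c}]\varphi(s)=\varphi([y^{\vec c}]s)$. Both sides preserve sums, so take $s=m\,y^{\vec d}$ with $m$ a $y$-free monomial. Then $\varphi(s)=\varphi(m)\,y^{\vec d}$ and $\varphi(m)$ is $y$-free. Hence both sides are $\varphi(m)$ if $y^{\vec d}=y^{\vec c}$, and $0$ otherwise. This proves \eqref{subst}.

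Now apply $\varphi$ to the expansion \eqref{expand} of $\ser P_a$:
\[
\ser{P\{N/x\}}_a=\sum_{\vec c}\big([x^{\vec c}]\ser P_a\big)\prod_i\ser N_{c_i}=\ser{(\lambda x.P)N}_a.
\]
The series of a term depend only on those of its immediate subterms, so this equality extends to $\beta$-conversion.
\end{proof}

\section{Head-Normalization}\label{head}

Every term is either a \emph{head-normal form}\footnote{This is the standard notion, and the one used in the proofs of \cite{ol}. The condition stated there, that a term equal its own head reduct, would also admit $(\lambda x.xx)(\lambda x.xx)$.} $\lambda\vec y.z\vec Q$, or has the form $\lambda\vec y.(\lambda y.P)N\vec Q$ and head-reduces to $\lambda\vec y.P\{N/y\}\vec Q$. A term is \emph{head-normalizable} if it is $\beta$-convertible to a head-normal form. Theorem \ref{main} shows that asking for a reduction, instead of a conversion, gives the same notion.

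\begin{lemma}\label{hnf}
If $M$ is head-normalizable, then $\ser M_a\neq0$ for some $a$.
\end{lemma}
\begin{proof}
By Lemma \ref{beta} we may assume $M=\lambda\vec y.zQ_1\cdots Q_k$. Take an atom $o$ and let $c=\seq{}\Rightarrow\dots\Rightarrow\seq{}\Rightarrow o$, with $k$ arrows. Choosing the empty list in each application gives $z^c\in\ser{zQ_1\cdots Q_k}_o$. By \eqref{expand}, a non-zero series has a non-zero coefficient, so we can add the abstractions one at a time.
\end{proof}

Let $\HN$ be the set of terms whose head reduction ends. Three facts are immediate from the definition of head reduction:
\begin{itemize}
\item[(H1)] $z\vec Q\in\HN$;
\item[(H2)] if $P\in\HN$, then $\lambda y.P\in\HN$;
\item[(H3)] if $P\{N/y\}\vec Q\in\HN$, then $(\lambda y.P)N\vec Q\in\HN$.
\end{itemize}

\begin{definition}
By induction on $a$ we define a set $T(a)$ of lists of terms, the \emph{tests}, and the set $R(a)$ of terms that pass them:
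\begin{align*}
T(o)&=\{\seq{}\},\\
T(\vec c\Rightarrow b)&=\{\seq{}\}\cup\{\seq N\oplus\vec L\mid N\in R(\vec c),\ \vec L\in T(b)\},\\
R(a)&=\{M\mid M\vec L\in\HN\text{ for all }\vec L\in T(a)\}.
\end{align*}
Here $R(\vec c)=\bigcap_iR(c_i)$, which is $\Lambda$ when $\vec c$ is empty.
\end{definition}

Since $\seq{}\in T(a)$, we have $R(a)\subseteq\HN$. By (H1), every variable belongs to every $R(a)$ and every $R(\vec c)$.

\begin{lemma}\label{mono}
A morphism $a\to a'$ gives $T(a')\subseteq T(a)$, and hence $R(a)\subseteq R(a')$. A morphism $\vec a\to\vec c$ gives $R(\vec a)\subseteq R(\vec c)$.
\end{lemma}
\begin{proof}
By simultaneous induction on the morphism. All atoms have the same tests. For lists, $R(\vec a)\subseteq R(a_{\alpha(i)})\subseteq R(c_i)$ for every $i$. For $(\vec a\Rightarrow b)\to(\vec c\Rightarrow b')$, the induction hypothesis gives $R(\vec c)\subseteq R(\vec a)$ and $T(b')\subseteq T(b)$. Hence $T(\vec c\Rightarrow b')\subseteq T(\vec a\Rightarrow b)$.
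\end{proof}

For a simultaneous substitution $\sigma=\{N_1/x_1,\dots,N_n/x_n\}$, write $\sigma\models\Delta$ if $N_j\in R(\Delta(j))$ for all $j$. By Lemma \ref{mono}, if $\sigma\models\Delta$ and there is a morphism $\Delta\to\Gamma_0\otimes\dots\otimes\Gamma_k$, then $\sigma\models\Gamma_i$ for every $i$.

\begin{lemma}[Upper bound]\label{upper}
If $\Delta\vdash M:a$ and $\sigma\models\Delta$, then $M\sigma\in R(a)$.
\end{lemma}
\begin{proof}
By induction on $M$. If $M=x_j$, then (V) gives $\sigma\models E_{j,a}$, so $N_j\in R(a)$.

If $M=PQ$, take the data given by (A). Then $\sigma\models\Gamma_i$ for every $i$, so $P\sigma\in R(\vec c\Rightarrow a)$ and $Q\sigma\in R(\vec c)$. For $\vec L\in T(a)$, the list $\seq{Q\sigma}\oplus\vec L$ is a test of $\vec c\Rightarrow a$. Hence $(P\sigma)(Q\sigma)\vec L\in\HN$.

If $M=\lambda y.P$, choose $y$ outside $\vec x$ and not free in any $N_j$. By (L) we have $a=\vec c\Rightarrow b$, and the induction hypothesis gives
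\[
(P\sigma)\{N/y\}\in R(b)\quad\text{for all }N\in R(\vec c).
\]
By (H3), $\lambda y.P\sigma$ therefore passes every non-empty test of $a$. Taking $N=y$ gives $P\sigma\in\HN$, so by (H2) it passes the empty test too.
\end{proof}

\begin{theorem}\label{main}
Let $S$ be the linear, affine, relevant or cartesian resource monad, and $A$ a non-empty small category. For $M\in\Lambda$ and $\vec x\supseteq\fv M$, the following are equivalent:
\begin{enumerate}
\item the distributor $\sem{\vec x}{M}$ is non-empty;
\item the head reduction of $M$ ends;
\item $M$ is head-normalizable.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Suppose $\Delta\vdash M:a$. The identity substitution satisfies $\Delta$, since variables pass all tests. By Lemma \ref{upper}, $M\in R(a)\subseteq\HN$.

$(2)\Rightarrow(3)$. The last term of the head reduction is a head-normal form.

$(3)\Rightarrow(1)$. By Lemma \ref{hnf}, some $\ser M_a$ contains a monomial $\vec x^{\,\Delta}$. By Lemma \ref{lower}, $\Delta\vdash M:a$.
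\end{proof}

Recall that $M$ is \emph{solvable} if $(\lambda\vec x.M)\vec N=_\beta I$ for some $\vec N$, where $I=\lambda u.u$ and $\vec x$ lists $\fv M$. Wadsworth's characterization \cite{wadsworth} follows as well.

\begin{corollary}
The conditions of Theorem \ref{main} hold if and only if $M$ is solvable.
\end{corollary}
\begin{proof}
If $M$ head-reduces to $\lambda\vec y.zQ_1\cdots Q_k$, apply $\lambda\vec x.M$ to one copy of $\lambda u_1\dots u_k.I$ for each variable of $\vec x$ and $\vec y$. The result reduces to $I$. Conversely, if $(\lambda\vec x.M)\vec N=_\beta I$, this term has a non-zero series by Lemma \ref{hnf}. If $PQ$ or $\lambda y.P$ has a non-zero series, then so does $P$. Hence $M$ has one, and Lemma \ref{lower} gives (1).
\end{proof}

\section{Worked Out Examples}\label{examples}

Throughout this section, let $e=\seq o\Rightarrow o$.

\subsection{Example 1: Linear Resources}
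Let $\delta=\lambda x.xx$. We have $\ser{xx}_b=\sum_{\vec c}x^{\vec c\Rightarrow b}x^{\vec c}$. So $\ser\delta_{\vec a\Rightarrow b}=1$ when $\vec a$ is a permutation of some $\seq{\vec c\Rightarrow b}\oplus\vec c$. Also $\ser I_{\seq a\Rightarrow a}=1$ for all $a$. Taking $\vec a=\seq{\seq e\Rightarrow e,\,e}$ and $b=e$ gives $\ser{\delta I}_e=1=\ser I_e$, as Lemma \ref{beta} predicts. By Lemma \ref{lower}, this single computation shows that $\delta I$ has type $e$ for all four monads.

\subsection{Example 2: Cartesian Resources}
Let $M=x(xy)$ and $\Delta=\seq{\seq e,\seq o}$. For the cartesian or relevant monad, the diagonal $\seq e\to\seq{e,e}$ gives $\Delta\vdash M:o$. However, $\ser M_o$ contains $x^ex^ey^o$ and not $x^ey^o$, because the outer $x$ cannot reach $y$ without the inner one. So the support depends on $S$, and the lower bound can be strict. Theorem \ref{main} shows that its emptiness does not depend on $S$.

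\section{Conclusions}

\subsubsection{Results}
We proved the head-normalization theorem for intersection type distributors from the definition of the denotation. The resource monad enters at two points. Lemma \ref{lower} uses that permutations are morphisms. Lemma \ref{mono} uses that each entry in the target of a morphism of lists comes from an entry in its source. The proof therefore applies to any discipline between the linear and the cartesian one.

\subsubsection{Perspectives}
Our series discard the proof-relevant content of the model. It would be interesting to repeat Lemma \ref{beta} with presheaves and Day convolution in place of series and their product, and so to seek a shorter proof of $\beta$-invariance up to natural isomorphism.

\end{document}
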